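\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\mi}{\mathbf{i}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\md}[1]{\lfloor #1\rceil}
\DeclareMathOperator{\Meas}{Meas}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title{\bf A short proof of the KAM theorem for normal frequencies with a finite limit-point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We give a short, self-contained proof of X.~Yuan's KAM theorem for infinite dimensional Hamiltonian systems whose normal frequencies accumulate at a finite point. The equations with small divisors are solved by a finite geometric series with a Hilbert--Schmidt remainder. This replaces the multi-scale block decompositions of the original proof.

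\tableofcontents

\section{Statement of the main result}

This paper concerns the persistence of finite dimensional invariant tori for Hamiltonians
\begin{equation}\label{H}
H=H_0+R^0=(\omega^0(\xi),y)+\la\Lambda(\xi)z,\bar z\ra+\la B^0(\xi)z,\bar z\ra+R^0(x,y,z,\bar z;\xi)
\end{equation}
with symplectic form $dy\wedge dx+\mi\sum_j d\bar z_j\wedge dz_j$. Here $(x,y)\in\mathbb T^N\times\mathbb R^N$, $\Lambda=\operatorname{diag}(\lambda_j:j\in\mathbb Z^d)$, and both pairings are bilinear. The parameter $\xi$ ranges over a set $\cO_0\subset\mathbb R^N$ of finite positive measure. The vector field of a Hamiltonian $G$ is $X_G=(G_y,-G_x,\mi G_{\bar z},-\mi G_z)$. If $R^0=0$, the torus $\mathcal T_0=\{y=0,\ z=\bar z=0\}$ is invariant.

KAM theory for such systems goes back to Kuksin \cite{K} and Wayne \cite{W}. See also P\"oschel \cite{P} and, for $d\ge2$, Bourgain \cite{B} and Eliasson--Kuksin \cite{EK}. In these works $\lambda_j\to\infty$. Motivated by shallow water models, Yuan \cite{Y} proved a KAM theorem in the situation
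\[
\lambda_j-\varpi\approx|j|^{-\kappa},\qquad \varpi\in\mathbb R,\quad \kappa>0 .
\]
Shi and Yan \cite{SY} later applied it to a generalized Benjamin--Bona--Mahony equation. We know of no proof other than the original one, and our purpose is to give a simpler one.

We first fix notation. Put $|k|=\sum|k_i|$ for $k\in\mathbb Z^N$ and $|j|=\max(1,\sum|j_i|)$ for $j\in\mathbb Z^d$. For $a\in\mathbb R$ let $h_a$ be the sequence space with norm $\|z\|_a^2=\sum|j|^{2a}|z_j|^2$, so that $h_0=\ell_2$. The Hilbert norm of $V_a=\mathbb C^N\times\mathbb C^N\times h_a\times h_a$ is also written $\|\cdot\|_a$. Fix $p>d/2$, $q=p+\kappa$ and $s_0,r_0>0$, and set
\[
D_\rho=\{|\Im x|\le\rho s_0,\ \ |y|<(\rho r_0)^2,\ \ \|z\|_p<\rho r_0,\ \ \|\bar z\|_p<\rho r_0\}.
\]
The modulus $\md f$ of a Fourier--Taylor series
\begin{equation}\label{series}
f=\sum f_{k\iota\alpha\beta}\,e^{\mi(k,x)}y^\iota z^\alpha\bar z^\beta
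\end{equation}
is obtained by replacing every coefficient by its absolute value. For vectors and matrices this is done in each entry. For a $V_q$-valued map $W$ with Fourier coefficients $\widehat W(k)$ in $x$, let
\[
|W|_{q,D_\rho\times\cO}=\sup\Big(\sum_k e^{2|k|\rho s_0}\|\widehat W(k;y,z,\bar z;\xi)\|_q^2\Big)^{1/2},
\]
the supremum being over $(y,z,\bar z)$ as in $D_\rho$ and $\xi\in\cO$. Up to a factor at most $2$, this is the norm of \cite{Y}.

Derivatives in $\xi$ are taken in the sense of Whitney, coefficient by coefficient. As in Whitney's $C^1$ norm, a bound on $\p_\xi f$ includes the same bound on the quotients $(f(\xi)-f(\xi'))/|\xi-\xi'|$. Hamiltonians that differ by a function of $\xi$ alone are identified.

\medskip
\noindent{\bf Assumption A} (Non-degeneracy). {\it The map $\omega^0:\cO_0\to\mathbb R^N$ is $C^1$, with $|\det\p_\xi\omega^0|\ge c_1>0$ and $|\p_\xi\omega^0|\le c_2$.}

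\medskip
For $k\ne0$, let $\p^*$ denote the derivative along a direction, depending on $k$, for which $\p^*(k,\omega^0)\ge1$.

\medskip
\noindent{\bf Assumption B} (Limit-point $\varpi=0$). {\it The $\lambda_j$ are real and $C^1$, and for some positive constants
\[
c_{11}|j|^{-\kappa}\le\lambda_j\le c_{12}|j|^{-\kappa},\qquad|\p_\xi\lambda_j|\le c_{13}|j|^{-\kappa}.
\]
For all $k\ne0$ and $i,j\in\mathbb Z^d$,}
\begin{equation}\label{trans}
\p^*\big((k,\omega^0)\pm\lambda_i\big)>0,\qquad \p^*\big((k,\omega^0)\pm(\lambda_i+\lambda_j)\big)>0 .
\end{equation}

\noindent{\bf Assumption C} (Regularity). {\it $R^0$ is analytic on $D_1$ and $C^1$ in $\xi$, and}
\[
|\md{X_{R^0}}|_{q,D_1\times\cO_0}+|\md{\p_\xi X_{R^0}}|_{q,D_1\times\cO_0}\le c_3\e_0 .
\]

\noindent{\bf Assumption D} (Reality). {\it $H_0$ and $R^0$ are real, that is, they take real values when $x,y$ are real and $\bar z$ is the complex conjugate of $z$. In particular $B^0$ is Hermitian.}

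\medskip
\noindent{\bf Assumption E.} {\it On $\cO_0$ one has $\|\md{B^0}\|_{h_p\to h_q}+\|\md{\p_\xi B^0}\|_{h_p\to h_q}\le c_3\e_0$.}

\medskip
The letters $C,c$ denote positive constants that depend only on $N,d,p,\kappa,s_0,r_0$ and the constants in the assumptions.

\begin{thm}[$\varpi=0$; {\cite[Theorem 1.1]{Y}}]\label{main}
Assume {\bf A, B, C, D, E}. There are $\e^*>0$ and a function $\gamma$ with $\gamma(\e_0)\to0$ as $\e_0\to0$, both independent of $B^0$ and $R^0$, such that the following holds for $0<\e_0<\e^*$. There is a set $\cO\subset\cO_0$ with
\[
\Meas\cO\ge(1-\gamma(\e_0))\Meas\cO_0,
\]
and for each $\xi\in\cO$ there is a real analytic symplectic embedding $\Phi:D_{1/2}\to D_1$, Lipschitz in $\xi$, such that
\[
H\circ\Phi=(\omega(\xi),y)+\la\Lambda(\xi) z,\bar z\ra+\la B^\infty(\xi)z,\bar z\ra+R^\infty .
\]
Here $\omega$ is real, $B^\infty$ is Hermitian, and $R^\infty=O(|y|^2+|y|\,\|(z,\bar z)\|_p+\|(z,\bar z)\|_p^3)$. For $l=0,1$,
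\begin{equation}\label{final}
|\md{\p_\xi^lX_{R^\infty}}|_{q,D_{1/2}\times\cO}+\sup_{\cO}\|\md{\p_\xi^l(B^\infty-B^0)}\|_{h_p\to h_q}+\sup_{\cO}|\p_\xi^l(\omega-\omega^0)|\le C\e_0 .
\end{equation}
\end{thm}

The same proof covers a non-zero limit-point.

\medskip
\noindent{\bf Assumption B$^\star$} (Limit-point $\varpi\ne0$). {\it The $\lambda_j$ are real and $C^1$, and
\[
c_{11}|j|^{-\kappa}\le|\lambda_j-\varpi|\le c_{12}|j|^{-\kappa},\qquad|\p_\xi\lambda_j|\le c_{13}|j|^{-\kappa}.
\]
For $k\neq0$ the functions $\p^*((k,\omega^0)\pm\lambda_i)$ and $\p^*((k,\omega^0)\pm\lambda_i\pm\lambda_j)$ do not vanish. For almost every $\xi$,}
\begin{equation}\label{zero}
\lambda_i+\lambda_j\ne0,\qquad\lambda_i+\varpi\ne0\qquad(i,j\in\mathbb Z^d).
\end{equation}

\begin{thm}[$\varpi\ne0$]\label{main2}
Theorem \ref{main} remains true with {\bf B}$^\star$ in place of {\bf B}.
\end{thm}

\begin{cor}\label{stab}
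For $\xi\in\cO$ the torus $\Phi(\mathcal T_0)$ is invariant for $H$ and carries quasi-periodic motion with frequency $\omega$. It is linearly stable: the flow of the normal variational equation $\dot z=\mi(\Lambda+B^\infty)z$ is bounded on $h_p$, uniformly in time.
\end{cor}

\begin{rem}
Theorem \ref{main2} is \cite[Theorem 1.2]{Y} with one correction. Condition \eqref{zero}, which is automatic for positive $\lambda_j$, is not listed there, but it cannot be omitted. Indeed, take $\omega^0=\xi$, $\varpi=1$, $\lambda_j=1-|j|^{-\kappa}$, $B^0=0$ and $R^0=\e_0(z_0+\bar z_0)$. Then $\dot z_0=\mi\e_0$, so there is no invariant torus. We also read the two signs in {\bf B}$^\star$ as independent, which is how they are used in the proofs of \cite{Y}.
\end{rem}

\begin{rem}
We keep $q=p+\kappa$, as in the statements of both theorems of \cite{Y}. We do not treat the variants mentioned elsewhere in that paper ($q=p$, explicit rates for $\gamma$, parameter sets depending on $\e_0$), nor its applications to PDEs.
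\end{rem}

The difficulty is that each Fourier mode $k$ brings infinitely many small divisors $(k,\omega)\pm\lambda_i$ and $(k,\omega)\pm\lambda_i\pm\lambda_j$, those of the first and second Melnikov conditions. Moreover the normal form is not diagonal and its eigenvalues are not uniformly separated. In \cite{Y} the operators are cut into blocks at several scales. Nested Schur complements and Kronecker products then reduce the problem to a finite matrix, whose eigenvalues are differentiated in $\xi$. We use two observations instead.
\begin{itemize}
\item The operator $A=\Lambda+B-\varpi$ gains $\kappa$ derivatives. So a fixed power $A^n$ converts an $\ell_2$ bound, which the spectral theorem gives at once, into a bound for the modulus from $h_p$ to $h_q$. It is therefore enough to write down finitely many terms of a geometric series, which need not converge (Lemmas \ref{res} and \ref{syl}).
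\item The non-resonance conditions then involve only the spectrum of $A$. The singular values of $A$ are Lipschitz in $\xi$ and decay like a power, so the measure estimate is a count of scalar inequalities (Lemma \ref{meas}).
\end{itemize}

The other ingredients are known, and we include their proofs. The infinite version of the series in Lemma \ref{syl} is the classical solution of Sylvester's equation when the two spectra are separated by a circle \cite{BR}. Norm control for that equation in Banach subalgebras is studied in \cite{FSS}. Lemma \ref{mean}, and the idea of controlling the derivative of the generating vector field on both $V_p$ and $V_q$, are due to Yuan. The Newton scheme with a triangular homological equation follows \cite{EK,Y}. Replacing large indices by their limit in a measure estimate is a device found in \cite{P,EK,Y}. The majorant calculus is that of \cite{BG,BBP}.

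\section{The linear equation for the first Melnikov conditions}

For a matrix $M$ indexed by $\mathbb Z^d$ put
\[
|M|_{a,a'}=\|\md M\|_{h_a\to h_{a'}},\qquad |M|_\kappa=|M|_{p,q}+|M^T|_{p,q},\qquad\cM=\{M:|M|_\kappa<\infty\}.
\]
Clearly $|MM'|_{a,a''}\le|M|_{a',a''}|M'|_{a,a'}$, and $|M|_{p,q}$ dominates $|M|_{p,p}$ and $|M|_{q,q}$. We write $\|M\|$ and $\|M\|_{HS}$ for the operator norm and the Hilbert--Schmidt norm on $\ell_2$. Spectra are taken in $\ell_2$. Fix an integer $n\ge q/\kappa$.

\begin{lem}\label{smooth}
Let $A\in\cM$.
\begin{enumerate}
\item[(i)] $|A|_{a,a+\kappa}\le|A|_\kappa$ for $-q\le a\le p$. In particular $\|A\|\le|A|_\kappa$, $A$ is compact on $\ell_2$, and $0\in\spec A$.
\item[(ii)] For every bounded operator $Y$ on $\ell_2$,
\[
\|A^nY\|_{HS}+|A^nY|_{p,q}\le C|A|_\kappa^n\,\|Y\| .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $u,v\ge0$ be finitely supported unit vectors of $\ell_2$. The function
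\[
a\mapsto\sum_{i,j}|i|^{a+\kappa}|A_{ij}|\,|j|^{-a}u_iv_j
\]
is convex. It is at most $|A|_{p,q}$ at $a=p$ and at most $|A^T|_{p,q}$ at $a=-q$. This gives the bound. Compactness follows because the inclusion $h_\kappa\to\ell_2$ is compact.

(ii) By (i), $A$ maps $h_a$ to $h_{\min(a+\kappa,q)}$ with norm at most $|A|_\kappa$ for every $a\ge0$. Hence $A^nY:\ell_2\to h_q$ has norm at most $|A|_\kappa^n\|Y\|$. The inclusions of $h_q$ and $h_p$ in $\ell_2$ are Hilbert--Schmidt, because $p>d/2$. So $A^nY$ is Hilbert--Schmidt both on $\ell_2$ and from $h_p$ to $h_q$. A Hilbert--Schmidt norm depends only on the absolute values of the entries, and it dominates the operator norm.
\end{proof}

\begin{lem}\label{res}
Let $A$ be Hermitian with $|A|_\kappa\le C$. Let $\mu\in\mathbb R$ and $0<t\le1$, and suppose $|\mu+\zeta|\ge t$ for all $\zeta\in\spec A$. Then $T=(\mu+A)^{-1}$ satisfies
\[
|T|_{p,p}+|T|_{q,q}\le Ct^{-n-1}.
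\]
\end{lem}

\begin{proof}
We have $\|T\|\le t^{-1}$, and $|\mu|\ge t$ since $0\in\spec A$. Write
\[
T=\sum_{l=0}^{n-1}\mu^{-l-1}(-A)^l+\mu^{-n}(-A)^nT
\]
and apply Lemma \ref{smooth}(ii) to the last term.
\end{proof}

\section{The linear equation for the second Melnikov conditions}

\noindent{\bf The modes $k\ne0$.} The next lemma is the main step. Put $\nu=2n(n+1)$.

\begin{lem}\label{syl}
Let $A,A'$ be Hermitian with $|A|_\kappa,|A'|_\kappa\le C$. Let $\mu\in\mathbb R$ and $0<t\le1$, and suppose
\[
|\mu+\zeta+\zeta'|\ge t\qquad\text{for all }\zeta\in\spec A,\ \zeta'\in\spec A'.
\]
Then for every $R\in\cM$ the equation
\[
\mathcal LF:=\mu F+AF+FA'=R
\]
has a unique solution $F\in\cM$, and $|F|_\kappa\le Ct^{-\nu}|R|_\kappa$.
\end{lem}

\begin{proof}
Use an orthonormal eigenbasis of $A'$ in the domain of $F$ and one of $A$ in its range. Then $\mathcal L$ multiplies each entry by a number $\mu+\zeta+\zeta'$. So $\mathcal L$ is injective on bounded operators, and it is invertible on Hilbert--Schmidt operators with inverse of norm at most $t^{-1}$.

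Since $0\in\spec A$, Lemma \ref{res} applies to $T=(\mu+A')^{-1}$. By Lemma \ref{smooth}(ii), $A^nRT^{2n}$ is Hilbert--Schmidt. We may therefore define
\begin{equation}\label{key}
F=\sum_{l=0}^{2n-1}(-A)^lRT^{l+1}+A^nY,\qquad Y=\mathcal L^{-1}\big(A^nRT^{2n}\big).
\end{equation}
As $\mathcal LF=AF+FT^{-1}$, the image of the sum under $\mathcal L$ telescopes to $R-A^{2n}RT^{2n}$. Also $\mathcal L(A^nY)=A^n\mathcal LY=A^{2n}RT^{2n}$. Hence $\mathcal LF=R$.

Lemmas \ref{res} and \ref{smooth}(ii) give
\begin{gather*}
|A^lRT^{l+1}|_{p,q}\le|A|_{q,q}^l\,|R|_{p,q}\,|T|_{p,p}^{l+1}\le Ct^{-\nu}|R|_\kappa\qquad(l<2n),\\
|A^nY|_{p,q}\le C\|Y\|_{HS}\le Ct^{-1}\|RT^{2n}\|\le Ct^{-2n-1}|R|_\kappa .
\end{gather*}
So $|F|_{p,q}\le Ct^{-\nu}|R|_\kappa$. Finally, $F^T$ is the unique bounded solution of the transposed equation, which satisfies the same hypotheses. Thus $|F^T|_{p,q}$ obeys the same bound.
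\end{proof}

\noindent{\bf The mode $k=0$.} Here the solution need not gain derivatives. Put $|F|_0=\max(|F|_{p,p},|F|_{q,q})$.

\begin{lem}\label{mean}
Suppose $|\lambda_i+\lambda_j|\ge t(|i|^{-\kappa}+|j|^{-\kappa})$ for all $i,j$, where $t>0$. Let $\Omega=\Lambda+B$ with $|B|_\kappa\le t/2$. For $g\in h_q$ and $R\in\cM$, the equations
\[
\Omega f=g,\qquad\Omega F+F\Omega^T=R
\]
have unique solutions with $f\in h_p$ and $|F|_0<\infty$. They satisfy $\|f\|_p\le2t^{-1}\|g\|_q$ and $|F|_0\le2t^{-1}|R|_\kappa$.
\end{lem}

\begin{proof}
Let $\mathcal DR$ be the matrix with entries $R_{ij}/(\lambda_i+\lambda_j)$. These are bounded both by $t^{-1}|i|^\kappa|R_{ij}|$ and by $t^{-1}|R_{ij}|\,|j|^\kappa$, so $|\mathcal DR|_0\le t^{-1}|R|_{p,q}$. Also $|BF+FB^T|_{p,q}\le|B|_\kappa|F|_0$. Hence $F\mapsto\mathcal D(R-BF-FB^T)$ contracts $|\cdot|_0$ by the factor $1/2$. Since $|\lambda_j|\ge t|j|^{-\kappa}$, the same is true of $f\mapsto\Lambda^{-1}(g-Bf)$ on $h_p$.
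\end{proof}

\noindent{\bf The resonant parameters.} Given any norm and a measurable set $\cO\subset\cO_0$, write
\[
|f|^{\cO}=\sup_{\xi\in\cO}|f(\xi)|+\sup_{\xi\ne\xi'\in\cO}\frac{|f(\xi)-f(\xi')|}{|\xi-\xi'|}.
\]
From now on $\e_0$ is small. Call a pair $(\omega,B)$ defined on $\cO$ \emph{admissible} if $\omega$ is real, $B$ is Hermitian, and
\[
|\omega-\omega^0|^{\cO}+|B|_\kappa^{\cO}\le\sqrt{\e_0}.
\]
Then $A=\Lambda+B-\varpi$ satisfies $|A|_\kappa^{\cO}\le C$. Put
\[
\Sigma(B)=\{0\}\cup\spec(\Lambda+B)\cup\spec(-\Lambda-B),\qquad
\Delta_k(\omega,B)=\min_{\zeta,\zeta'\in\Sigma(B)}|(k,\omega)+\zeta+\zeta'| .
\]
The Hausdorff distance between the spectra of two bounded self-adjoint operators is at most the norm of their difference. So $\Delta_k(\omega,B)$ is continuous in $\xi$, and
\begin{equation}\label{pert}
|\Delta_k(\omega,B)-\Delta_k(\omega^0,0)|\le(|k|+2)\sqrt{\e_0}.
\end{equation}

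By Assumption {\bf A}, every point of $\cO_0$ has a bounded, relatively open neighbourhood $U$ on which $|\xi-\xi'|\le C|\omega^0(\xi)-\omega^0(\xi')|$. Call such a set $U$ a \emph{chart}. Countably many charts cover $\cO_0$.

\begin{lem}\label{meas}
There are constants $K,\theta>0$ such that, for every chart $U$ and every admissible pair,
\[
\Meas\{\xi\in U\cap\cO:\Delta_k(\omega,B)<t\}\le C_U\,t^\theta\qquad(|k|\ge K,\ 0<t\le1).
\]
The constant $C_U$ does not depend on the pair, on $k$ or on $t$.
\end{lem}

\begin{proof}
Let $e_i=\inf\{\|A-M\|:\operatorname{rank}M<i\}$, $i\ge1$, be the singular values of $A$, and put $e_\infty=0$. By this formula they are $C$-Lipschitz in $\xi$. Deleting the columns of $A$ with $|j|>L$ leaves a matrix of rank at most $CL^d$. By Lemma \ref{smooth}(i) with $a=-\kappa$, it changes $A$ by at most $CL^{-\kappa}$ in norm. Hence $e_i\le Ci^{-\kappa'}$, where $\kappa'=\kappa/d$.

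Since $A$ is compact and Hermitian, each number $(k,\omega)+\zeta+\zeta'$ has the form
\[
f_{ij}=(k,\omega)+l\varpi\pm e_i\pm e_j,\qquad l\in\{0,\pm1,\pm2\},\quad1\le i,j\le\infty .
\]
Fix $l$ and the signs, and use $\omega^0$ as the coordinate on $U$. The function $f_{ij}-(k,\omega^0)$ has Lipschitz constant at most $C(1+|k|\sqrt{\e_0})$, while $(k,\omega^0)$ has slope at least $|k|/\sqrt N$ along lines parallel to $k$. If $K$ is large and $\e_0$ is small, the difference quotients of $f_{ij}$ along these lines are therefore at least $1$. By Fubini's theorem,
\[
\Meas\{\xi\in U\cap\cO:|f_{ij}|<u\}\le C_U\,u\qquad(u>0).
\]

Let $1\le I\le J$. If $|f_{ij}|<t$, one of the following occurs:
\begin{itemize}
\item $i,j>I$, and then $|f_{\infty\infty}|<t+CI^{-\kappa'}$;
\item $i\le I$ and $j>J$, and then $|f_{i\infty}|<t+CJ^{-\kappa'}$; or the same with the indices exchanged;
\item $i,j\le J$.
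\end{itemize}
So the total measure is at most $C_U(I^{-\kappa'}+IJ^{-\kappa'}+J^2t)$. Take $J=t^{-1/3}$ and $I=J^{\kappa'/(1+\kappa')}$. This proves the lemma with $\theta=\frac13\min\{1,\kappa'^2/(1+\kappa')\}$.
\end{proof}

The finitely many modes $|k|<K$ will be controlled by the unperturbed frequencies alone. Define
\[
\Delta(\xi)=\min\Big\{\min_{0<|k|<K}\Delta_k(\omega^0,0),\ \ \inf_{i,j}\frac{|\lambda_i+\lambda_j|}{|i|^{-\kappa}+|j|^{-\kappa}}\Big\}.
\]

\begin{lem}\label{low}
Under Assumption {\bf B} or {\bf B}$^\star$, $\Delta>0$ almost everywhere on $\cO_0$.
\end{lem}

\begin{proof}
The set $\Sigma(0)$ consists of $0$, $\pm\varpi$ and the $\pm\lambda_j$. For $k\ne0$, each of the countably many functions $(k,\omega^0)+\zeta+\zeta'$ has a nowhere vanishing derivative. Under {\bf B}$^\star$ this is assumed. Under {\bf B} it follows from \eqref{trans}, because $(k,\omega^0)+\lambda_i-\lambda_j$ is the average of $(k,\omega^0)+2\lambda_i$ and $(k,\omega^0)-2\lambda_j$. The derivative of a $C^1$ function vanishes at every density point of its zero set, so all these zero sets are null. As $\Sigma(0)$ is compact, $\Delta_k(\omega^0,0)>0$ almost everywhere.

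Under {\bf B} the infimum over $i,j$ is at least $c_{11}$. Under {\bf B}$^\star$ it is positive whenever the compact set $\spec\Lambda+\spec\Lambda$ avoids $0$, which is condition \eqref{zero}.
\end{proof}

This is the only place where the conditions involving $\p^*$ are used.

\section{Iterative lemma}

For the iteration it is convenient to use positive majorants. For $f$ as in \eqref{series}, let
\[
\underline f(x,y,z,\bar z)=\sum|f_{k\iota\alpha\beta}|\,e^{|k_1|x_1+\dots+|k_N|x_N}y^\iota z^\alpha\bar z^\beta .
\]
For $\frac12\le\rho\le\frac34$, let $D^+_\rho$ be the set of $w=(x,y,z,\bar z)$ with non-negative coordinates, with all $x_i\le\rho s_0$, and with $y,z,\bar z$ as in $D_\rho$. For a vector field $W$ and Hamiltonians $G,F$ put
\begin{gather*}
\|W\|_{a,\rho}=\sup_{D_\rho^+}\|\underline W\|_a,\qquad [G]_\rho=\|X_G\|_{q,\rho},\\
[F]_{*,\rho}=\|X_F\|_{p,\rho}+\sup_{D_\rho^+}\|D\underline{X_F}\|_{V_q\to V_q}.
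\end{gather*}
Perturbations are measured by $[\,\cdot\,]_\rho$ and generating functions by $[\,\cdot\,]_{*,\rho}$. Deleting monomials does not increase these norms. Their other properties are collected in Lemma \ref{calc} in the Appendix.

Give the monomial $e^{\mi(k,x)}y^\iota z^\alpha\bar z^\beta$ the degree $2|\iota|+|\alpha|+|\beta|$. A Hamiltonian of degree at most $2$ has the form $G=\sum_ke^{\mi(k,x)}G_k$ with
\[
G_k=g^x+(g^y,y)+\la g^z,z\ra+\la g^{\bar z},\bar z\ra+\la g^{zz}z,z\ra+\la g^{z\bar z}z,\bar z\ra+\la g^{\bar z\bar z}\bar z,\bar z\ra ,
\]
where $g^{zz}$ and $g^{\bar z\bar z}$ are symmetric, and $g^x=0$ if $k=0$. Let $|G_k|$ be the sum of $|g^x|$, $|g^y|$, the $h_q$ norms of the two vectors and the norms $|\cdot|_\kappa$ of the three matrices. Reading off the components of the vector field gives
\begin{equation}\label{coef}
c\,e^{|k|\rho s_0}|G_k|\le[e^{\mi(k,x)}G_k]_\rho\le C(1+|k|)e^{|k|\rho s_0}|G_k| .
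\end{equation}

Let $\Pi$ be the projection onto the terms to be eliminated. It keeps the monomials of degree at most $2$, except the $x$-independent monomials $y_i$ and $z_i\bar z_j$. Put $H_*=(\omega^0,y)+\la\Lambda z,\bar z\ra$. Every $Q$ determines a decomposition
\begin{equation}\label{dec}
H_*+Q=\cN+\Pi Q+P,\qquad\cN=(\omega,y)+\la(\Lambda+B)z,\bar z\ra,
\end{equation}
in which $P$ contains the terms of degree at least $3$.

Initially $H=H_*+Q_1$ with $Q_1=\la B^0z,\bar z\ra+R^0$. By Assumptions {\bf C, D, E} and Lemma \ref{calc}(i), $[Q_1]^{\cO_0}_{3/4}\le C_0\e_0$ for a constant $C_0\ge1$. The constants of the iteration are, for $m\ge1$:
\begin{itemize}
\item $\e_1=C_0\e_0$ and $\e_{m+1}=\e_m^{3/2}$;
\item $\rho_m=\frac58+2^{-m-2}$ and $\sigma_m=2^{-m-4}$, so that $\rho_1=\frac34$ and $\rho_{m+1}=\rho_m-2\sigma_m$;
\item $\delta_m=\e_m^{\,b}$, where $b\in(0,\frac14]$ is fixed in Section \ref{new};
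\item $\tau=(N+1)/\theta$ and $\cO_1=\{\xi\in\cO_0:\Delta(\xi)\ge2\delta_1\}$.
\end{itemize}

\begin{lem}\label{iter}
If $\e_0$ is small enough, the following holds for every $m\ge1$. Let $\cO_m\subset\cO_1$ be measurable and let $Q_m$ be real, with
\[
[Q_m]_{\rho_m}^{\cO_m}\le2\e_1,\qquad[\Pi Q_m]_{\rho_m}^{\cO_m}\le\e_m .
\]
Let $(\omega_m,B_m)$ be the pair given by \eqref{dec}, which is admissible by \eqref{coef}, and put
\[
\cO_{m+1}=\{\xi\in\cO_m:\ \Delta_k(\omega_m,B_m)\ge\delta_m|k|^{-\tau}\text{ for all }|k|\ge K\}.
\]
Then there is a real $F_m$ with $[F_m]^{\cO_{m+1}}_{*,\rho_m-\sigma_m}\le\e_m^{1/2}$ whose time-one map $\phi_m:D_{\rho_{m+1}}\to D_{\rho_m}$ satisfies $(H_*+Q_m)\circ\phi_m=H_*+Q_{m+1}$. Here $Q_{m+1}$ is real and
\begin{equation}\label{step}
[Q_{m+1}-(1-\Pi)Q_m]^{\cO_{m+1}}_{\rho_{m+1}}\le\e_1\e_m^{1/2},\qquad[\Pi Q_{m+1}]^{\cO_{m+1}}_{\rho_{m+1}}\le\e_{m+1}.
\end{equation}
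\end{lem}

The proof occupies the next two sections. There we drop the index $m$ from everything except $\e_m$, and we write $\cO=\cO_{m+1}$ and $R=\Pi Q$. The notation $u\lesssim v$ means $u\le C(\delta\sigma)^{-C}v$, with $C$ independent of $b$, $m$ and $\e_0$.

\section{Derivation and solution of the homological equation}

Let $\{G,F\}=DG\cdot X_F$. The time-one map of $X_F$ changes $\cN+R+P$ by $\{\cN+P,F\}$, up to terms that are at least quadratic in $(R,F)$. We therefore look for $F=\Pi F$ with
\begin{equation}\label{hom}
\{F,\cN\}=R+\Pi\{P,F\}.
\end{equation}

\begin{lem}\label{lin}
Let $G=\Pi G$ with $[G]^{\cO}_{\rho'}<\infty$, where $\frac58\le\rho'\le\rho$. On $\cO$ the equation $\{F,\cN\}=G$ has a solution $F=\cS G$ with $\Pi F=F$ and
\[
[\cS G]^{\cO}_{*,\rho'-\sigma/3}\lesssim[G]^{\cO}_{\rho'} .
\]
The linear map $\cS$ preserves degrees and reality.
\end{lem}

\begin{proof}
Fix $\xi\in\cO$. Put $\Omega=\Lambda+B=\varpi+A$, so that $X_{\cN}=(\omega,0,\mi\Omega z,-\mi\Omega^T\bar z)$. With $\mu_k=(k,\omega)$, the equations for the coefficients of $F_k$ are
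\begin{align*}
\mu_kf^x&=-\mi g^x, & \mu_kf^{zz}+\Omega^Tf^{zz}+f^{zz}\Omega&=-\mi g^{zz},\\
\mu_kf^y&=-\mi g^y, & \mu_kf^{z\bar z}-\Omega f^{z\bar z}+f^{z\bar z}\Omega&=-\mi g^{z\bar z},\\
(\mu_k+\Omega^T)f^z&=-\mi g^z, & \mu_kf^{\bar z\bar z}-\Omega f^{\bar z\bar z}-f^{\bar z\bar z}\Omega^T&=-\mi g^{\bar z\bar z},\\
(\mu_k-\Omega)f^{\bar z}&=-\mi g^{\bar z}.
\end{align*}

Let $k\ne0$. Then $\Delta_k(\omega,B)\ge t:=\delta|k|^{-\tau}$. For $|k|\ge K$ this is the definition of $\cO$. For $|k|<K$ it follows from \eqref{pert}, since $\xi\in\cO_1$ and $\delta_1\ge\e_0^{1/4}$. The matrices $A$ and $A^T$ are Hermitian and have the same spectrum. So Lemmas \ref{res} and \ref{syl} apply, with $\mu$ equal to $\mu_k$, $\mu_k\pm\varpi$ or $\mu_k\pm2\varpi$. They give a unique solution with $|F_k|<\infty$, and $|F_k|\le Ct^{-\nu}|G_k|$. By \eqref{coef},
\[
\Big[\sum_{k\ne0}e^{\mi(k,x)}F_k\Big]_{\rho'-\sigma/12}\le C\delta^{-\nu}\sum_{k\ne0}|k|^{\tau\nu+1}e^{-|k|\sigma s_0/12}\,[G]_{\rho'}\lesssim[G]_{\rho'} .
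\]

For $k=0$ only $f^z,f^{\bar z},f^{zz},f^{\bar z\bar z}$ occur. Since $\xi\in\cO_1$ and $|B|_\kappa\le\sqrt{\e_0}\le\delta_1/2$, Lemma \ref{mean} applies to $B$ and to $B^T$ with $t=\delta_1\ge\delta$. For every $k$, uniqueness shows that $f^{zz}$ and $f^{\bar z\bar z}$ are symmetric. The vector field of the mode $k=0$ is affine, so this mode has $[\,\cdot\,]_{*,\rho'}$ norm at most
\[
C\big(\|f^z\|_p+\|f^{\bar z}\|_p+|f^{zz}|_0+|f^{\bar z\bar z}|_0\big)\le C\delta^{-1}[G]_{\rho'} .
\]
Applying Lemma \ref{calc}(ii) to the other modes, we obtain for each $\xi\in\cO$
\begin{equation}\label{point}
[F]_{*,\rho'-\sigma/6}\lesssim[G]_{\rho'}.
\end{equation}
Since $\cN$ is real, uniqueness also shows that $F$ is real when $G$ is.

For $\xi,\xi'\in\cO$ we have
\[
\{F(\xi)-F(\xi'),\cN(\xi)\}=G(\xi)-G(\xi')+\{\cN(\xi)-\cN(\xi'),F(\xi')\}.
\]
The constant $\varpi$ cancels in $\cN(\xi)-\cN(\xi')$, so $[\cN(\xi)-\cN(\xi')]_\rho\le C|\xi-\xi'|$. The right side lies in the range of $\Pi$. By \eqref{point} and Lemma \ref{calc}(ii), its $[\,\cdot\,]_{\rho'-\sigma/6}$ norm is $\lesssim|\xi-\xi'|\,[G]_{\rho'}^{\cO}$. By uniqueness, \eqref{point} applies to $F(\xi)-F(\xi')$, with $\rho'-\sigma/6$ in place of $\rho'$. This gives the Lipschitz bound.
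\end{proof}

Now put
\[
F=F^{(0)}+F^{(1)}+F^{(2)},\qquad F^{(0)}=\cS R,\qquad F^{(l+1)}=\cS\,\Pi\{P,F^{(l)}\}.
\]
The bracket of monomials of degrees $i$ and $j$ has degree $i+j-2$, so bracketing with $P$ raises degrees by at least one. Hence $F^{(l)}$ has only terms of degree at least $l$, and $\Pi\{P,F^{(2)}\}=0$. It follows that $F$ is a real solution of \eqref{hom}. Since $[P]^{\cO}_\rho\le2\e_1\le1$, Lemma \ref{calc}(ii) and three applications of Lemma \ref{lin} give
\begin{equation}\label{F}
[F]^{\cO}_{*,\rho-\sigma}\lesssim\e_m .
\end{equation}

\section{Estimates for the new perturbation}\label{new}

By \eqref{hom},
\[
G:=\{\cN+R+P,F\}=-R+(1-\Pi)\{P,F\}+\{R,F\}.
\]
Lemma \ref{calc}(ii) and \eqref{F} give
\[
[\{P,F\}]^{\cO}_{\rho-\sigma}\lesssim\e_1\e_m,\qquad[\{R,F\}]^{\cO}_{\rho-\sigma}\lesssim\e_m^2,\qquad[G]^{\cO}_{\rho-\sigma}\lesssim\e_m .
\]
Suppose for the moment that $[F]^{\cO}_{*,\rho-\sigma}\le c\sigma$, so that Lemma \ref{calc}(iii) applies on $D_{\rho-\sigma}$. With $\p_F=\{\cdot,F\}$, the Lie series gives $(H_*+Q)\circ\phi=H_*+Q_{m+1}$, where
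\[
Q_{m+1}=(1-\Pi)\big(Q+\{P,F\}\big)+E,\qquad E=\{R,F\}+\sum_{l\ge1}\frac{\p_F^lG}{(l+1)!},
\]
and $[E]^{\cO}_{\rho-2\sigma}\lesssim\e_m^2$. All these terms are real, and $\Pi Q_{m+1}=\Pi E$.

Thus there is a number $\Theta=C(\delta\sigma)^{-a_0}$, with $C$ and $a_0\ge1$ independent of $b$, $m$ and $\e_0$, with the following property. If $\Theta\e_m\le1$, then the smallness condition on $F$ holds, and
\[
[F]^{\cO}_{*,\rho-\sigma}\le\Theta\e_m,\qquad[Q_{m+1}-(1-\Pi)Q]^{\cO}_{\rho-2\sigma}\le\Theta\e_1\e_m,\qquad[\Pi Q_{m+1}]^{\cO}_{\rho-2\sigma}\le\Theta\e_m^2 .
\]
Choose $b=1/(4a_0)$. If $\e_0$ is small, then for all $m\ge1$
\[
\Theta=C2^{a_0(m+4)}\e_m^{-1/4}\le\e_m^{-1/2}.
\]
This proves Lemma \ref{iter}.\qed

\section{Proof of the main theorems}

\noindent{\bf Proof of Theorems \ref{main} and \ref{main2}.}
By \eqref{step} and induction,
\[
[Q_m]^{\cO_m}_{\rho_m}\le\e_1\Big(1+\sum_{1\le l<m}\e_l^{1/2}\Big)\le2\e_1 .
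\]
So Lemma \ref{iter} applies for every $m$. Put $\cO=\bigcap_m\cO_m$.

\smallskip
\noindent{\it Step 1: the normal form.} By \eqref{step}, $[Q_{m+1}-Q_m]^{\cO}_{5/8}\le\e_m+\e_1\e_m^{1/2}$. Hence $Q_m$ converges to a real $Q_\infty$ with $[Q_\infty]^{\cO}_{5/8}\le2\e_1$ and $\Pi Q_\infty=0$. That is,
\[
Q_\infty=(\omega-\omega^0,y)+\la B^\infty z,\bar z\ra+R^\infty,
\]
where $R^\infty$ has only terms of degree at least $3$. This is the asserted order of vanishing. Now \eqref{coef}, Assumption {\bf E} and Lemma \ref{calc}(i) give \eqref{final} for $l=0$, and also with difference quotients in place of $\p_\xi$.

\smallskip
\noindent{\it Step 2: the transformation.} Let $\Phi_1=\mathrm{id}$ and $\Phi_{m+1}=\Phi_m\circ\phi_m$, and write $\Phi_m=\mathrm{id}+W_m$. By Lemma \ref{calc}(iii),
\begin{gather*}
W_{m+1}-W_m=\sum_{l\ge1}\frac1{l!}\big(\p_{F_m}^{l-1}X_{F_m}+\p_{F_m}^lW_m\big),\\
\|W_{m+1}-W_m\|^{\cO}_{p,\rho_{m+1}}\le C\sigma_m^{-1}\e_m^{1/2}\big(1+\|W_m\|^{\cO}_{p,\rho_m}\big).
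\end{gather*}
Since $\sum\sigma_m^{-1}\e_m^{1/2}\le C\sqrt{\e_0}$, the $W_m$ converge to a map $W$ with $\|W\|^{\cO}_{p,5/8}\le C\sqrt{\e_0}$. The map $\Phi=\mathrm{id}+W$ is a uniform limit of real analytic symplectic maps, so it is real analytic and symplectic. By Cauchy's estimate it is $C^1$-close to the identity on $D_{1/2}$, so it embeds $D_{1/2}$ in $D_1$. Passing to the limit in $H\circ\Phi_m=H_*+Q_m$ gives $H\circ\Phi=H_*+Q_\infty$.

\smallskip
\noindent{\it Step 3: the measure.} By Lemma \ref{meas}, for every chart $U$,
\[
\Meas\big(U\cap(\cO_1\setminus\cO)\big)\le C_U\sum_{m\ge1}\sum_{k\ne0}\delta_m^\theta|k|^{-N-1}\le C'_U\,\e_0^{b\theta}.
\]
Partition $\cO_0$ into countably many measurable sets $U_i$, each contained in a chart. Then
\[
\Meas(\cO_0\setminus\cO)\le\Meas\{\Delta<2\delta_1\}+\sum_i\min\big\{\Meas U_i,\ C'_{U_i}\e_0^{b\theta}\big\}.
\]
The right side does not depend on $B^0$ or $R^0$. It tends to $0$ with $\e_0$, by Lemma \ref{low} and dominated convergence.

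\smallskip
\noindent{\it Step 4: Whitney derivatives.} A scalar Lipschitz function on a measurable subset of $\mathbb R^N$ agrees, outside a set of arbitrarily small measure, with a $C^1$ function on $\mathbb R^N$ \cite[\S3.1.1 and \S6.6.1]{EG}. Apply this to the countably many coefficients of $Q_\infty$ and $W$, removing from $\cO$ a set of total measure at most $\e_0\Meas\cO_0$. Remove also the null set of points that are not density points of what is left. All coefficients are then $C^1$ in the sense of Whitney.

Given a remaining point $\xi$ and a coordinate vector $v$, there is a sequence of remaining points $\xi'\to\xi$ with $(\xi'-\xi)/|\xi'-\xi|\to v$. Along it, the difference quotient of every coefficient tends to its partial derivative. By Fatou's lemma, the bounds of Step 1 pass to the limit. This gives \eqref{final} for $l=1$ and completes the proof.\qed

\medskip
\noindent{\bf Proof of Corollary \ref{stab}.}
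The field $X_{R^\infty}$ vanishes on $\mathcal T_0$, which gives the first claim. Put $A=\Lambda+B^\infty-\varpi$. By the lower bound on $|\lambda_j-\varpi|$, Lemma \ref{smooth}(i) and a Neumann series, $A:h_a\to h_{a+\kappa}$ is an isomorphism for $0\le a\le p$. Let $l$ be the least integer with $l\kappa\ge p$. Then $A^l:\ell_2\to h_{l\kappa}$ is an isomorphism that commutes with the unitary group $e^{\mi tA}$. So this group is uniformly bounded on $\ell_2$ and on $h_{l\kappa}$. By interpolation it is uniformly bounded on $h_p$.\qed

\section{Appendix}

A series with a bounded majorant on $D^+_\rho$ converges absolutely on $D_\rho$, is analytic in the interior, and obeys the same bound. For a function or a vector valued map $G$, write $\p_FG=DG\cdot X_F$.

\begin{lem}\label{calc}
Let $\frac12\le\rho-\sigma<\rho\le\frac34$ and $a\in\{p,q\}$.
\begin{enumerate}
\item[(i)] For each fixed $\xi$, $|\md W|_{q,D_{1/2}}\le\|W\|_{q,1/2}$ and $\|W\|_{q,3/4}\le C|\md W|_{q,D_1}$.
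\item[(ii)] One has
\begin{gather*}
\|\p_FW\|_{a,\rho-\sigma}\le C\sigma^{-1}\|W\|_{a,\rho}[F]_{*,\rho-\sigma},\qquad[F]_{*,\rho-\sigma}\le C\sigma^{-1}[F]_\rho,\\
[\{G,F\}]_{\rho-\sigma}\le C\sigma^{-1}[G]_\rho[F]_{*,\rho-\sigma}.
\end{gather*}
\item[(iii)] If $[F]_{*,\rho}\le c\sigma$, the time-one map $\phi:D_{\rho-\sigma}\to D_\rho$ of $X_F$ is analytic and symplectic, and $G\circ\phi=\sum_{l\ge0}\p_F^lG/l!$ for every analytic $G$. Moreover
\[
\sum_{l\ge1}\frac{[\p_F^lG]_{\rho-\sigma}}{l!}\le\frac C\sigma[F]_{*,\rho}[G]_\rho,\qquad
\sum_{l\ge1}\frac{\|\p_F^lW\|_{p,\rho-\sigma}}{l!}\le\frac C\sigma[F]_{*,\rho}\|W\|_{p,\rho}.
\]
\end{enumerate}
Parts (ii) and (iii) also hold with the superscript $\cO$ on all norms.
\end{lem}

\begin{proof}
(i) It suffices to consider $y,z,\bar z\ge0$. Then the Fourier coefficients $v_k$ of $\md W$ are non-negative vectors, and $\underline W=\sum e^{|k|\rho s_0}v_k$ when all $x_i=\rho s_0$. The first inequality holds because non-negative vectors have non-negative inner products. The second is the Cauchy--Schwarz inequality in $k$.

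(ii) Let $w\in D^+_{\rho-\sigma}$, and let $v\ge0$ with $\|v\|_p\le c\sigma$. Then $w+v\in D^+_\rho$. All Taylor coefficients of $\underline W$ are non-negative, so $0\le D\underline W(w)v\le\underline W(w+v)$ in each component. Therefore
\[
\|D\underline W(w)\|_{V_p\to V_a}\le C\sigma^{-1}\|W\|_{a,\rho}.
\]
The first inequality follows because $\underline{DW\cdot X_F}\le D\underline W\cdot\underline{X_F}$. The second follows because $\|\cdot\|_p\le\|\cdot\|_q$. For the third, use
\[
X_{\{G,F\}}=DX_G\cdot X_F-DX_F\cdot X_G .
\]
The first term has just been estimated. The second is controlled by the $V_q\to V_q$ part of $[F]_{*,\rho-\sigma}$. These estimates concern linear or bilinear maps, so they extend to the Lipschitz norms.

(iii) For small $c$, the Hamiltonian flow $\phi^t$ starting in $D_{\rho-\sigma}$ exists and stays in $D_{\rho-\sigma/2}$ for complex $|t|\le2$. The Lie series is the Taylor series of $G\circ\phi^t$, evaluated at $t=1$. Applying (ii) $l$ times with loss $\sigma/l$ gives
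\[
[\p_F^lG]_{\rho-\sigma}\le\big(Cl\sigma^{-1}[F]_{*,\rho}\big)^l\,[G]_\rho ,
\]
and likewise for $W$. Since $l^l\le e^ll!$, the sums are dominated by geometric series.
\end{proof}

\end{document}
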